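\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\res}{res}

\begin{document}

\title{Finite automata and the mixed Littlewood conjecture for algebraic
power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every Laurent series over a finite field $\FF_q$ which is
algebraic over $\FF_q(t)$ satisfies the $P(t)$-adic Littlewood conjecture
of de Mathan and Teuli\'e for almost all primes $P$, with a power saving.
The exceptions form a proportion at most $2\exp(-cn^\theta)$ of the monic
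polynomials of degree $n$, where $\theta>0$ depends only on $q$.
The proof uses Christol's finite-state description of algebraic series to
reduce the conjecture to a fixed number of linear conditions on some power
of $P$, and then an exponential sum estimate to meet these conditions.
Whether there are any exceptional primes remains open.
\end{abstract}

\section{Introduction}

\subsection{The mixed Littlewood conjecture, and algebraic series}

Let $\FF_q$ be a finite field, and give $\FF_q((t^{-1}))$ the absolute value
with $|t| = q$. Write $\|x\|$ for the distance from $x$ to the nearest
polynomial. For $P,Q \in \FF_q[t]$ with $P$ nonconstant and $Q \neq 0$, put
$|Q|_P = |P|^{-v}$, where $P^v$ is the largest power of $P$ dividing $Q$.
The \emph{$P(t)$-adic Littlewood conjecture} of de Mathan and Teuli\'e
\cite{dmt} asserts that for $P$ irreducible, every
$\alpha \in \FF_q((t^{-1}))$ satisfies
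\begin{equation} \label{eq:littlewood}
\inf_{Q \neq 0} \, |Q| \cdot |Q|_P \cdot \|Q\alpha\| = 0.
\end{equation}
Adiceam, Nesharim and Lunnon \cite{anl} found a counterexample in
characteristic 3. After further work in \cite{gr} and \cite{ab},
Lai and Sprang \cite{ls} gave counterexamples for every $P$ in every odd
characteristic; characteristic 2 is undecided.

One is thus led to ask which series do satisfy \eqref{eq:littlewood}, and in
particular whether the algebraic ones do. De Mathan and Teuli\'e proved this
for series of degree 2 over $\FF_q(t)$, by an argument resting on the
periodicity of the continued fraction. In higher degree,
\eqref{eq:littlewood} is automatic if the partial quotients of $\alpha$ are
unbounded, as is expected for real algebraic numbers. In positive
characteristic, however, Baum and Sweet \cite{bs} and Mills and Robbins
\cite{mr} exhibited algebraic series of degree greater than 2 with bounded
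partial quotients. There are sufficient conditions for \eqref{eq:littlewood}
in terms of repetitions in an expansion of $\alpha$ (see \cite{bdm}), which can
be checked for particular series. We know of no earlier result that applies to
all algebraic series.

\subsection{Beyond degree two: varying the prime}

In this paper, we show that an arbitrary algebraic series $\alpha$ satisfies
\eqref{eq:littlewood} for all primes $P$ outside a set of density zero.
For such $P$, of degree $n$ say, we obtain the stronger inequality
\[
|Q| \cdot |Q|_P \cdot \|Q\alpha\| < |Q|^{-1/(2n^2)}
\]
for infinitely many $Q$. The same $Q$ can be used for any finite list of
algebraic series at once. This falls short of a full answer to the question
above: we do not prove that the exceptional set is empty, or even finite.

Equidistribution alone cannot give such a result. It can show that the infimum
in \eqref{eq:littlewood} is small for most $P$, but not that it is zero.
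What closes the gap is Christol's theorem \cite{christol, ckmr}, by which the
coefficients of $\alpha$ are produced by a finite automaton.
From the states of this automaton we extract finitely many linear forms on
$\FF_q[t]$, \emph{independent of $P$}. If a single power of $P$ is killed by
these forms, then Frobenius turns it into an infinite sequence of
good approximations. (The use of Frobenius to manufacture approximations goes
back to Mahler \cite{mahler}.)

It remains to find such a power of $P$. We use Weyl differencing for this, on
exponents whose base $q$ digits are 0 and 1. That the digits of the exponent
govern Weyl sums in positive characteristic is a theme of the work of
L\^e, Liu and Wooley \cite{llw}. Since primes have density only about $1/n$
among polynomials of degree $n$, we need a number of exponents that grows with
$n$, and we prove the required uniform estimate from scratch.

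\subsection{Structure of the paper}

In Chapter~\ref{sec:background}, we fix notation
(Section~\ref{subsec:cartier}) and recall Christol's theorem
(Section~\ref{subsec:christol}) and Liouville's inequality
(Section~\ref{subsec:liouville}) in the forms that we need.

In Chapter~\ref{sec:main}, we state the main theorem
(Section~\ref{subsec:statement}) and reduce its conclusion to a finite test
(Section~\ref{subsec:test}).

In Chapter~\ref{sec:proof}, we prove the main theorem. We recall Weyl
differencing (Section~\ref{subsec:weyl}), bound the relevant exponential sums
(Section~\ref{subsec:sums}), and count the polynomials no power of which
passes the test (Section~\ref{subsec:count}).

In Chapter~\ref{sec:further}, we discuss what is left open.

\section{Algebraic series and automata}
\label{sec:background}

The material in this chapter is standard; see \cite[Chapter~12]{as} for
Christol's theorem. We include the proofs because they are short and because
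we must keep track of degrees.

\subsection{Cartier operators}
\label{subsec:cartier}

Put $A = \FF_q[t]$, $K = \FF_q(t)$ and $K_\infty = \FF_q((t^{-1}))$.
Let $A_{<m}$ be the space of polynomials of degree less than $m$, including 0.
``Algebraic'' always means algebraic over $K$.

\begin{defn}
For $x = \sum_i x_i t^i \in K_\infty$, put $\res(x) = x_{-1}$.
For $r = 0, \dots, q-1$, define the \emph{Cartier operator} $\Lambda_r$ by
\[
\Lambda_r(x) = \sum_i x_{qi+r} t^i.
\]
We abbreviate $\Lambda_{q-1}$ to $C$. All of these maps are $\FF_q$-linear.
\end{defn}

Since $\res(t^j x) = x_{-1-j}$, we have
\begin{equation} \label{eq:duality}
\res(Xx) = 0 \mbox{ for all } X \in A_{<m}
\quad \Longleftrightarrow \quad \|x\| \leq q^{-m-1}.
\end{equation}

\begin{lemma} \label{L:cartier}
Let $x,y \in K_\infty$.
\begin{enumerate}
\item[(a)] There is a unique way to write $x = \sum_{r=0}^{q-1} t^r z_r^q$
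with $z_r \in K_\infty$, namely $z_r = \Lambda_r(x)$.
\item[(b)] We have $\Lambda_r(y^q x) = y \Lambda_r(x)$ for each $r$.
\item[(c)] We have $\res(y^{q^b} x) = \res(y \, C^b(x))$ for each $b \geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $z(t)^q = z(t^q)$ and sort the exponents of $x$ modulo $q$.
Multiplying the identity in (a) by $y^q$ and using uniqueness gives (b).
The coefficient of $t^{-1}$ in $C(x)$ is $x_{-q+q-1} = x_{-1}$, so
$\res \circ C = \res$; together with (b), this gives (c).
\end{proof}

\subsection{Christol's theorem}
\label{subsec:christol}

\begin{prop}[Christol] \label{P:christol}
Let $\alpha_1, \dots, \alpha_\ell \in K_\infty$ be algebraic. Then there is a
finite dimensional $\FF_q$-subspace $V$ of $K_\infty$, consisting of algebraic
elements, which contains each $\alpha_i$ and is stable under each $\Lambda_r$.
\end{prop}
\begin{proof}
A sum of such spaces is another one, so it suffices to treat one series
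$\alpha$. Choose a nontrivial relation $\sum_{i=0}^d a_i \alpha^{q^i} = 0$ with
$a_i \in A$ and $d$ minimal. If $a_0$ were zero, then applying a suitable
$\Lambda_r$ would give a shorter nontrivial relation; so $a_0 \neq 0$.
The series $\beta = \alpha/a_0$ satisfies
\[
\beta = \sum_{i=1}^d b_i \beta^{q^i}, \qquad b_i = -a_i a_0^{q^i-2} \in A.
\]
Let $H$ bound the degrees of $a_0, b_1, \dots, b_d$, and let $V$ be the space
of sums $\sum_{i=0}^d h_i \beta^{q^i}$ with $h_i \in A$ of degree at most $H$.
Then $\alpha \in V$, and
\[
\Lambda_r \left( \sum_{i=0}^d h_i \beta^{q^i} \right)
= \sum_{i=1}^d \Lambda_r(h_0 b_i + h_i) \beta^{q^{i-1}}.
\]
The polynomials on the right have degree at most $2H/q \leq H$.
\end{proof}

The elements of $V$ may be viewed as the states of an automaton, whose
transitions are the $\Lambda_r$. For the rest of the paper, we fix
$\alpha_1, \dots, \alpha_\ell$ and $V$ as in Proposition~\ref{P:christol}.
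All constants may depend on these data.

\begin{defn}
For $h \geq 0$, let $M_h$ be the $\FF_q$-span of the $t^j v$ with
$0 \leq j \leq h$ and $v \in V$. Let $M = \bigcup_h M_h$ be the $A$-module
generated by $V$, and let $L \subset K_\infty$ be the finite extension of $K$
generated by $V$.
\end{defn}

\begin{lemma} \label{L:stable}
For all $h$ and $r$, we have
$\Lambda_r(M_h) \subseteq M_{\lceil h/q \rceil} \subseteq M_h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:cartier}(a), $t^j v = \sum_{i=0}^{q-1} t^{i+j} \Lambda_i(v)^q$.
Hence $\Lambda_r(t^j v) = t^{(i+j-r)/q} \Lambda_i(v)$, where $i$ is the index
for which $i+j \equiv r \pmod{q}$. The exponent of $t$ here is
$\lfloor (i+j)/q \rfloor$, which lies between 0 and $\lceil j/q \rceil$.
\end{proof}

\subsection{Liouville's inequality}
\label{subsec:liouville}

\begin{lemma} \label{L:liouville}
There is an integer $c_1 \geq 1$ such that for all $h \geq 0$ and all
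$x \in M_h \setminus A$,
\[
\|x\| \geq q^{-c_1(h+1)}.
\]
\end{lemma}
\begin{proof}
Put $e = [L:K]$, and extend $|\cdot|$ to an algebraic closure of $K_\infty$.
Choose a nonzero $a \in A$ such that each element of $aV$ is integral over $A$.
Choose an integer $b \geq 0$ such that each conjugate of each element of the
finite set $V$ has absolute value at most $q^b$.

Let $y$ be the difference between $x$ and its polynomial part, so that
$y \neq 0$ and $|y| = \|x\|$. The conjugates of $x$ have absolute value at
most $q^{h+b}$; the same is then true of the polynomial part of $x$, and of the
conjugates of $y$. Since $ay$ is integral over $A$, its norm from $L$ to $K$
is a nonzero polynomial. Therefore
\[
1 \leq |a|^e \cdot |y| \cdot q^{(e-1)(h+b)},
\]
and we may take $c_1 = e(\deg a + b + 1)$.
\end{proof}

\section{Algebraic series and the mixed Littlewood conjecture}
\label{sec:main}

In this chapter, we state the main theorem and carry out the part of its proof
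which concerns a single polynomial $P$.

\subsection{The main theorem: statement and corollaries}
\label{subsec:statement}

\begin{theorem} \label{thm:main}
Let $\alpha_1, \dots, \alpha_\ell \in \FF_q((t^{-1}))$ be algebraic over
$\FF_q(t)$, and put
\[
\theta = \frac{1}{2 + 2\log_2 q}.
\]
Then there exists $c>0$ with the following property. For each $n \geq 1$, for
all but at most $2 q^n \exp(-cn^\theta)$ monic polynomials $P$ of degree $n$,
there are infinitely many nonzero $Q \in \FF_q[t]$ such that
\begin{equation} \label{eq:main}
|Q| \cdot |Q|_P \cdot \max_{1 \leq i \leq \ell} \|Q\alpha_i\|
< |Q|^{-1/(2n^2)}.
\end{equation}
\end{theorem}

The number of monic irreducible polynomials of degree $n$ is asymptotic to
$q^n/n$, so we obtain the following.

\begin{cor} \label{C:primes}
Let $\alpha \in \FF_q((t^{-1}))$ be algebraic over $\FF_q(t)$. Among the monic
irreducible polynomials $P$ of degree $n$, the proportion for which $\alpha$
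violates the $P(t)$-adic Littlewood conjecture is $O(n \exp(-cn^\theta))$ for
some $c>0$. In particular, it tends to $0$ faster than any power of $1/n$.
\end{cor}

For $\ell$ series, Dirichlet's theorem suggests putting the exponent $1/\ell$
on $|Q| \cdot |Q|_P$. As this quantity is at least 1, the theorem covers that
version of the problem as well.

\begin{cor}
If $\alpha_1, \dots, \alpha_\ell$ are algebraic, then for all primes $P$
outside a set obeying the bound of Corollary~\ref{C:primes},
\[
\inf_{Q \neq 0} \, (|Q| \cdot |Q|_P)^{1/\ell} \max_i \|Q\alpha_i\| = 0.
\]
\end{cor}

\subsection{A finite test}
\label{subsec:test}

We would like to impose the conditions $\res(P^k v) = 0$ for $v \in V$.
These may be impossible to meet if $V$ contains rational functions; for
instance, $\res(P^k/t) = P(0)^k$. We therefore begin by clearing denominators.

\begin{defn} \label{D:test}
Since $M$ is a finitely generated $A$-module, so is $M \cap K$. Choose a monic
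$D \in A$ such that $D(M \cap K) \subseteq A$, and put $d = \deg D$.
Choose an $\FF_q$-subspace $W$ such that
\[
D M_d = W \oplus (DM_d \cap A).
\]
We say that $U \in A$ \emph{passes the test} if $\res(Uw) = 0$ for all
$w \in W$.
\end{defn}

\begin{lemma} \label{L:irrational}
We have $W \subseteq M_{2d}$ and $W \cap K = 0$.
\end{lemma}
\begin{proof}
The first assertion is clear. If $x \in M_d$ and $Dx \in W \cap K$, then
$x \in M \cap K$, so $Dx \in A$. But $W \cap A = 0$ by construction.
\end{proof}

\begin{prop} \label{P:amplify}
Let $P \in A$ have degree $n \geq 1$, and suppose that $P^k$ passes the test
for some $k \geq 1$. Then for every power $N$ of $q$, the polynomial
$Q = (DP^k)^N$ satisfies
\[
|Q| \cdot |Q|_P \cdot \max_i \|Q\alpha_i\| < |Q|^{-1/(d+kn)}.
\]
\end{prop}
\begin{proof}
Polynomials have residue zero, so $\res(P^k x) = 0$ for all $x \in DM_d$.
Taking $x = t^j D v$ for $0 \leq j \leq d$ and applying \eqref{eq:duality},
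we find that
\[
\|DP^k v\| \leq q^{-d-2} \qquad (v \in V).
\]
Let $\alpha$ be one of the $\alpha_i$. By iterating Lemma~\ref{L:cartier}(a),
we can write $\alpha = \sum_{j=0}^{N-1} t^j v_j^N$ with each $v_j \in V$.
Write $DP^k v_j = g_j + e_j$ with $g_j \in A$ and $|e_j| \leq q^{-d-2}$. Then
\[
Q\alpha = \sum_{j=0}^{N-1} t^j (DP^k v_j)^N
= \sum_{j=0}^{N-1} t^j g_j^N + \sum_{j=0}^{N-1} t^j e_j^N.
\]
The first sum on the right is a polynomial, so
$\|Q\alpha\| \leq q^{N-1-N(d+2)}$. On the other hand, $P^{kN}$ divides $Q$, so
$|Q| \cdot |Q|_P \leq q^{Nd}$. The product is therefore at most $q^{-N-1}$,
whereas $|Q|^{-1/(d+kn)} = q^{-N}$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

In this chapter, we show that for most $P$, many powers of $P$ take the test
almost independently of one another, so that one of them passes.

Fix a nontrivial additive character $\psi$ of $\FF_q$. We write $\EE$ for the
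average over a finite set. The variable $P$ always ranges over
$t^n + A_{<n}$, the set of monic polynomials of degree $n$.

\subsection{Weyl differencing}
\label{subsec:weyl}

For $f: A \to \FF_q$ and $X \in A$, put $(\Delta_X f)(P) = f(P+X) - f(P)$.
We use the following familiar form of Weyl's method, in which the differences
are taken along a subgroup.

\begin{lemma} \label{L:weyl}
Let $H$ be an additive subgroup of $A_{<n}$. Then for any $f: A \to \FF_q$ and
any $s \geq 0$,
\[
\left| \EE_P \, \psi(f(P)) \right|^{2^s} \leq
\EE_{X_1, \dots, X_s \in H}
\left| \EE_P \, \psi((\Delta_{X_1} \cdots \Delta_{X_s} f)(P)) \right|.
\]
\end{lemma}
\begin{proof}
The set $t^n + A_{<n}$ is stable under translation by $H$. By Cauchy-Schwarz,
\begin{align*}
\left| \EE_P \, \psi(f(P)) \right|^2
&= \left| \EE_P \, \EE_{X \in H} \, \psi(f(P+X)) \right|^2 \\
&\leq \EE_P \, \EE_{X,X' \in H} \, \psi(f(P+X) - f(P+X')) \\
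&= \EE_{X \in H} \, \EE_P \, \psi((\Delta_X f)(P)).
\end{align*}
This gives the case $s=1$. To pass from $s$ to $s+1$, square both sides,
apply Cauchy-Schwarz to the average over $X_1, \dots, X_s$, and apply the case
$s=1$ to each $\Delta_{X_1} \cdots \Delta_{X_s} f$.
\end{proof}

\subsection{Exponential sums over powers}
\label{subsec:sums}

\begin{defn}
Let $J \geq 0$ be an integer. For $S \subseteq \{1, \dots, J\}$, put
\[
k_S = 1 + \sum_{a \in S} q^a.
\]
Note that $k_S \leq 2q^J$. Also put $c_2 = c_1(2d+7)$, with $c_1$ as in
Lemma~\ref{L:liouville} and $d$ as in Definition~\ref{D:test}.
\end{defn}

\begin{prop} \label{P:sums}
Suppose that $n \geq c_2 (4q^2)^J$. For each $S \subseteq \{1, \dots, J\}$,
let $w_S$ be an element of $W$, and assume that the $w_S$ are not all zero.
Then
\[
\left| \EE_P \, \psi\left( \sum_S \res(P^{k_S} w_S) \right) \right|
\leq 4^{-2^J}.
\]
\end{prop}
\begin{proof}
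Put $f(P) = \sum_S \res(P^{k_S} w_S)$. Let $s \leq J$ be the largest
cardinality of a set $S$ with $w_S \neq 0$, and let $S_0$ be such a set of
cardinality $s$. Put
\[
m = 2J + 1 + 2 \cdot 4^J, \qquad h = 2d + 2q^{2J} m.
\]
Since $m \leq 3 \cdot 4^J$, we have
\begin{equation} \label{eq:range}
q^J m \leq c_1(h+1) \leq c_2 (4q^2)^J \leq n.
\end{equation}
In particular, $H = \{Y^{q^J}: Y \in A_{<m}\}$ is a subgroup of $A_{<n}$.
We will apply Lemma~\ref{L:weyl} with this subgroup.

We first compute the differences of $f$. The map $P \mapsto P^{q^a}$ is
$\FF_q$-linear, so
\[
\res(P^{k_S} w_S) = \res\left( w_S \prod_{a \in S \cup \{0\}} P^{q^a} \right)
\]
is the restriction to the diagonal of a multilinear form in $\#S+1$ variables.
Expanding by multilinearity, we see that
$\Delta_{X_1} \cdots \Delta_{X_s}$ retains exactly those terms in which each
of $X_1, \dots, X_s$ occurs. If $\#S < s$, none of these terms involves $P$.
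If $\#S = s$, those which involve $P$ contain each of $P, X_1, \dots, X_s$
exactly once. Thus, up to a term independent of $P$, the value
$(\Delta_{X_1} \cdots \Delta_{X_s} f)(P)$ equals
\[
\sum_{S, \phi} \res\left( w_S \, P^{q^{\phi(0)}}
\prod_{i=1}^s X_i^{q^{\phi(i)}} \right).
\]
Here $S$ runs over the subsets of $\{1, \dots, J\}$ of cardinality $s$, and
$\phi$ runs over the bijections $\{0, \dots, s\} \to S \cup \{0\}$.

Now put $X_i = Y_i^{q^J}$. Since $\phi(0) \leq J$, Lemma~\ref{L:cartier}(c)
allows us to rewrite the last sum as $\res(P \, \Theta(Y_1, \dots, Y_s))$, where
\begin{equation} \label{eq:theta}
\Theta(Y_1, \dots, Y_s) = \sum_{S,\phi} C^{\phi(0)}(w_S)
\prod_{i=1}^s Y_i^{q^{J + \phi(i) - \phi(0)}}.
\end{equation}
We regard $\Theta$ as a polynomial in $Y_1, \dots, Y_s$. Its total degree is at
most $q^J(1 + q + \cdots + q^J) \leq 2q^{2J}$. By Lemmas~\ref{L:stable}
and~\ref{L:irrational}, its coefficients lie in $M_{2d}$.

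We next check that one of these coefficients is irrational. In a term of
\eqref{eq:theta} with $\phi(0) = 0$, every $Y_i$ has exponent greater than
$q^J$, and the exponents determine the pair $(S,\phi)$. In a term with
$\phi(0) > 0$, we have $\phi(i) = 0$ for some $i \geq 1$, and that $Y_i$ has
exponent less than $q^J$. So a term with $\phi(0) = 0$ shares its monomial with
no other term. In particular, $w_{S_0}$ is a coefficient of $\Theta$, and
$w_{S_0} \notin K$ by Lemma~\ref{L:irrational}.

Choose a $K$-linear map $\lambda: L \to K$ with $\lambda(1) = 0$ and
$\lambda(w_{S_0}) \neq 0$. Applying $\lambda$ to the coefficients of $\Theta$
gives a nonzero polynomial over $K$ of total degree at most $2q^{2J}$. By the
Schwartz-Zippel lemma \cite{schwartz}, a nonzero polynomial of total degree $g$
over a field vanishes on a proportion at most $g/\#T$ of $T^s$, for any finite
nonempty subset $T$ of the field. Taking $T = A_{<m}$, we conclude that the
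proportion of $(Y_1, \dots, Y_s) \in A_{<m}^s$ for which
$\Theta(Y_1, \dots, Y_s) \in K$ is at most
\[
2q^{2J-m} \leq q^{-2 \cdot 4^J} \leq 4^{-4^J}.
\]

For any other tuple, $x = \Theta(Y_1, \dots, Y_s)$ belongs to
$M_h \setminus A$. Lemma~\ref{L:liouville} and \eqref{eq:range} then give
$\|x\| \geq q^{-n}$. By \eqref{eq:duality}, the linear form
$X \mapsto \res(Xx)$ is not identically zero on $A_{<n}$, so
$\EE_P \, \psi(\res(Px)) = 0$. Such tuples therefore contribute nothing to the
right side of Lemma~\ref{L:weyl}, and we obtain
\[
\left| \EE_P \, \psi(f(P)) \right|^{2^s} \leq 4^{-4^J}.
\]
Since $s \leq J$, the claim follows.
\end{proof}

\subsection{Counting the exceptions}
\label{subsec:count}

\begin{prop} \label{P:count}
Put $r = \dim_{\FF_q} W$, and suppose that $n \geq c_2 (4q^2)^J$. Among the
monic polynomials $P$ of degree $n$, the proportion for which none of the
powers $P^{k_S}$, for $S \subseteq \{1, \dots, J\}$, passes the test is at most
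\[
(1 - q^{-r})^{2^J} + 2^{-2^J}.
\]
\end{prop}
\begin{proof}
By orthogonality of characters, the quantity
\[
(1 - q^{-r}) - q^{-r} \sum_{w \in W \setminus \{0\}} \psi(\res(P^{k_S} w))
\]
equals 0 if $P^{k_S}$ passes the test and 1 otherwise. The desired proportion
is the average over $P$ of the product of these $2^J$ quantities.
Expand the product. One term is the constant $(1-q^{-r})^{2^J}$. Every other
term is a multiple of a character of the kind considered in
Proposition~\ref{P:sums}. In each factor, the absolute values of the
coefficients add up to $2(1-q^{-r}) \leq 2$. Hence the other terms contribute
at most $2^{2^J} \cdot 4^{-2^J} = 2^{-2^J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c = \frac{1}{2} q^{-r-1} c_2^{-\theta}$. If $n < c_2$, then
$cn^\theta < 1/4$; so $2\exp(-cn^\theta) > 1$ and there is nothing to prove.

Otherwise, let $J$ be the largest integer such that $c_2(4q^2)^J \leq n$.
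Since $(4q^2)^\theta = 2$, we have $2^{J+1} > (n/c_2)^\theta$. The bound of
Proposition~\ref{P:count} is then at most
\[
2 \exp(-q^{-r-1} 2^J) \leq 2\exp(-cn^\theta).
\]
For every $P$ not counted there, $P^k$ passes the test for some $k$ with
$1 \leq k \leq 2q^J \leq n$. We also have $d \leq c_2 \leq n$, so
$d + kn \leq 2n^2$. By Proposition~\ref{P:amplify}, the inequality
\eqref{eq:main} holds for $Q = (DP^k)^N$ whenever $N$ is a power of $q$.
These polynomials are distinct, so the proof is complete.
\end{proof}

\section{Further questions}
\label{sec:further}

We close with some remarks on the primes not covered by
Theorem~\ref{thm:main}.

\subsection{Testing a given prime}

The theorem says nothing about any particular $P$, such as $P = t$. However,
the question of whether some power of a given $P$ passes the test is a finite
one.

\begin{prop} \label{P:automatic}
For any nonconstant $P \in A$, the set of $k \geq 0$ for which $P^k$ passes the
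test is recognized by a finite automaton reading the base $q$ digits of $k$.
\end{prop}
\begin{proof}
Put $h = \max\{\deg P, 2d\}$. For $0 \leq i < q$, we have
$P^i M_h \subseteq M_{qh}$, so by Lemma~\ref{L:stable} the map
$x \mapsto C(P^i x)$ carries the finite set $M_h$ into itself.
By Lemma~\ref{L:cartier}(c),
\[
\res(P^{i+qk} x) = \res(P^k \, C(P^i x)).
\]
Take as states the $r$-tuples of elements of $M_h$, and as initial state a
basis of $W$. Read the digits of $k$ starting from the least significant one,
letting the digit $i$ act on each entry by $x \mapsto C(P^i x)$. Accept if
every entry of the final state has residue zero.
\end{proof}

We see no reason for this automaton always to accept a positive integer.
The test is only a sufficient condition for \eqref{eq:littlewood}, and the
proof in \cite{dmt} for quadratic series uses other approximations.
So a proof that algebraic series satisfy \eqref{eq:littlewood} for every $P$
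may well need a further idea.

\subsection{The size of the exceptional set}

Our argument uses about $n^\theta$ exponents $k$, each of which passes the test
with probability close to $q^{-r}$. The exponents have to be small enough for
Liouville's inequality to apply. If a positive proportion of the exponents
$k \leq n$ behaved independently, the exceptional set would be exponentially
small. This suggests the following intermediate statement, which we have not
proved.

\begin{conj}
For each algebraic $\alpha \in \FF_q((t^{-1}))$, there exists $\epsilon > 0$
such that \eqref{eq:littlewood} fails for at most $O(q^{(1-\epsilon)n})$ monic
polynomials $P$ of degree $n$.
\end{conj}

\end{document}
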